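\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering,letterpaper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{A Short Proof of the Multi-Dimensional Stability\\ of Lattice Waves in Rational Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hoffman, Hupkes and Van Vleck that spectrally stable planar waves travelling through $\Z^2$ in rational directions are nonlinearly stable. The phase is defined by a linear feedback law, which damps the remainder exponentially. The first corrector is shifted along with the wave, which removes all critical nonlinear terms. The proof gives better decay rates for the remainder. It also weakens one spectral hypothesis that, as originally stated, cannot hold in oblique directions.
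\end{abstract}

\section{Introduction}
\label{sec:int}

The Nagumo lattice differential equation (LDE)
\begin{equation}
\label{eq:nagumo}
\dot u_{ij}=u_{i+1,j}+u_{i,j+1}+u_{i-1,j}+u_{i,j-1}-4u_{ij}+g(u_{ij}),\qquad (i,j)\in\Z^2,
\end{equation}
with $g(u)=u(1-u)(u-\rho)$ and $0<\rho<1$, is the basic model for invasion in a discrete bistable medium. It admits planar fronts
\begin{equation}
u_{ij}(t)=\Phi(i\sigma_1+j\sigma_2+ct),
\end{equation}
whose shape and speed depend on the direction $(\sigma_1,\sigma_2)$; see \cite{MPB}. A localized disturbance wrinkles such a front, and the wrinkles flatten out only at a diffusive rate.

Hoffman, Hupkes and Van Vleck \cite[Thm.~2.5]{HHV} showed that spectral stability nevertheless implies nonlinear stability when the direction is rational. Their theorem applies to general nearest-neighbour systems and needs no comparison principle. The purpose of this paper is to prove it by a much shorter route.

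\subsection*{Stability of Planar Fronts}

Write $\xi=n+ct$, where $n$ is the coordinate along the direction of propagation. Let $l$ be the transverse coordinate and $D$ the forward difference in $l$. Following Kapitula's work on PDEs \cite{KAP}, the argument in \cite{HHV} writes the solution as $\Phi(\xi+\theta_l)$ plus a remainder. The phase $\theta$ is fixed by making this remainder orthogonal to the adjoint neutral mode.

The lattice causes two difficulties. First, the critical eigenfunction $\phi_\omega$ depends on the transverse frequency $\omega$, so the remainder is not exponentially damped. In \cite{HHV} its slow part is isolated through a meromorphic expansion of the Green's functions of mixed-type functional differential equations (MFDEs), building on \cite{BGV,HS}. Second, the nonlinearity contains terms of the size of $\theta D\theta$, whose $\ell^1$-norm decays at the non-integrable rate $t^{-1}$. These terms are extracted one by one and summed by parts, inside an iteration that involves ten weighted norms.

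For scalar bistable equations, later proofs of stability use sub- and super-solutions \cite{HHV2,JH}. We know of no other proof for systems.

Both difficulties come from the choice of coordinates. We work with a different phase $\gamma$, and recover $\theta$ from a scalar equation once all the decay estimates are known.

\paragraph{The Phase}
We impose no orthogonality condition. The linear part of our Ansatz is the exact mode $\phi_\omega\widehat\gamma$, and $\gamma$ solves its own linear equation, driven by the component of the remainder $v$ along the neutral mode. The linear system for $(v,\gamma)$ is then triangular, and its $v$-part is exponentially stable. Proving this only requires showing that a spectral radius is less than one.

\paragraph{The Corrector}
Write $\phi_\omega=\Phi'+\ri\omega\Phi_1+O(\omega^2)$. The leading part of our Ansatz is
\begin{equation}
\Phi(\xi+\gamma)+\Phi_1(\xi+\gamma)D\gamma ,
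\end{equation}
in which the corrector $\Phi_1$ moves with the wave. The equation for $\Phi_1$ cancels the first order part of the residual at every value of the phase, so the terms $\gamma D\gamma$ never appear. What is left is of the size of $\gamma D^2\gamma$ and decays like $t^{-3/2}$ in $\ell^1$.

\paragraph{Related Ideas}
Each ingredient has a precedent. Stannat \cite{STAN} used a relaxation equation for the phase of a one-dimensional front to damp the neutral mode. Choosing the phase so that it absorbs the slow part of the linear flow is standard in the theory of viscous shocks \cite{ZH}. For planar PDE fronts, de Rijk and van Winden \cite{RW} let the phase solve a forced equation with zero initial data. Correctors evaluated at the shifted phase occur in the sub- and super-solutions of \cite{HHV2,JH}, and a related refinement is used for periodic waves in \cite{JNRZ}. Floquet theory for lattice waves goes back to \cite{CMPS,FP}. Our contribution is to combine these ideas so that a single quadratic inequality closes the argument.

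\subsection*{Overview}

The hypotheses and the theorem are stated in \S\ref{sec:mr}. We set up the coordinates and estimate the nonlinearity in \S\ref{sec:cds}, prove exponential stability of the damped linear flow in \S\ref{sec:green}, and finish the proof in \S\ref{sec:nl}. Apart from textbook analysis, the proof relies only on Mallet-Paret's Fredholm theorem, and no result of \cite{HHV} is used. In \S\ref{sec:nag}, which is not needed for the proof, we check our weakened spectral hypothesis for \eqref{eq:nagumo}. We comment on the scope of the method in \S\ref{sec:dis}.

\section{Main Results}
\label{sec:mr}

We study the system
\begin{equation}
\label{eq:lde:ij}
\dot u_{ij}=f(u_{i+1,j},u_{i,j+1},u_{i-1,j},u_{i,j-1},u_{ij}),\qquad u_{ij}\in\R^d.
\end{equation}
Fix $(\sigma_1,\sigma_2)\in\Z^2$ with $\gcd(\sigma_1,\sigma_2)=1$ and write $N=\sigma_1^2+\sigma_2^2$. The coordinates $n=i\sigma_1+j\sigma_2$ and $l=i\sigma_2-j\sigma_1$ map $\Z^2$ bijectively onto a sublattice $\Lambda\subset\Z^2$. For each $n\in\Z$, the row $\{l:(n,l)\in\Lambda\}$ is a coset $l_n+N\Z$. In terms of the shifts
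\[
(r_1,\dots,r_5)=(\sigma_1,\sigma_2,-\sigma_1,-\sigma_2,0),\qquad
(s_1,\dots,s_5)=(\sigma_2,-\sigma_1,-\sigma_2,\sigma_1,0),
\]
the system \eqref{eq:lde:ij} reads
\begin{equation}
\label{eq:lde}
\dot u_{nl}=f(u_{n+r_1,l+s_1},\dots,u_{n+r_5,l+s_5}),\qquad (n,l)\in\Lambda.
\end{equation}
We keep the labels of \cite{HHV} for the hypotheses.
\begin{itemize}
\item[(Hf)] The map $f:(\R^d)^5\to\R^d$ is $C^2$, and $f(u_\pm,\dots,u_\pm)=0$ for some $u_\pm\in\R^d$.
\item[(H$\Phi$)] There are $c\neq0$ and $\Phi\in C^3(\R,\R^d)$ with $\Phi(\pm\infty)=u_\pm$ and
\[
c\Phi'(\xi)=f\big(\Phi(\xi+r_1),\dots,\Phi(\xi+r_5)\big).
\]
\end{itemize}
Write $\phi=\Phi'$ and $A_\nu(\xi)=\partial_\nu f\big(\Phi(\xi+r_1),\dots,\Phi(\xi+r_5)\big)$. The matrices $A_\nu$ are bounded and Lipschitz, and have limits $A_\nu^\pm$ at $\pm\infty$. The linearization at transverse frequency $\omega$ acts on functions $V$ and on sequences $y$ by
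\begin{align*}
[\cL_\omega V](\xi)&=-cV'(\xi)+\sum_\nu e^{\ri s_\nu\omega}A_\nu(\xi)V(\xi+r_\nu),\\
[L_\omega(t)y]_n&=\sum_\nu e^{\ri s_\nu\omega}A_\nu(n+ct)\,y_{n+r_\nu}.
\end{align*}
The sampling operators $[T_\vartheta V]_n=V(n+\vartheta)$ map $W^{1,q}(\R)$ boundedly into $\ell^q(\Z)$. They link the two pictures through the identity
\begin{equation}
\label{eq:link}
\big(\partial_t-L_\omega(t)\big)T_{ct}V=-T_{ct}\cL_\omega V .
\end{equation}
Differentiating the wave equation gives $\phi\in W^{1,\infty}$ and $\cL_0\phi=0$. In the spectral hypotheses, $\cL_\omega$ is viewed as a map from $W^{1,\infty}(\R,\C^d)$ to $L^\infty(\R,\C^d)$.
\begin{itemize}
\item[$\mathrm{(HS)}_{\rm ess}$] For $\omega\in[-\pi,\pi]$, $k\in\R$ and $\Re\lambda\ge0$ we have
\[
\det\Big[\sum_\nu e^{\ri(s_\nu\omega+r_\nu k)}A_\nu^\pm-(\ri ck+\lambda)I\Big]\neq0 .
\]
\item[$\mathrm{(HS1)}_p$] The operator $\cL_0-\lambda$ is invertible if $\Re\lambda\ge0$ and $\lambda\notin2\pi\ri c\Z$.
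\item[$\mathrm{(HS2)}_p$] The kernel of $\cL_0$ is spanned by $\phi$.
\item[$\mathrm{(HS3)}_p$] The function $\phi$ is not in the range of $\cL_0$.
\end{itemize}
In \cite{HHV}, the condition $\mathrm{(HS1)}_p$ is imposed on a slightly larger half-plane, which we do not need. We use the following result. The inner product $\langle\cdot,\cdot\rangle$ on $\C^d$ is taken to be linear in its second argument.

\begin{thm}[{Mallet-Paret \cite[Thm.~A]{MPA}}]
\label{thm:mp}
Let $[\mathcal MV](\xi)=-cV'(\xi)+\sum_\nu B_\nu(\xi)V(\xi+r_\nu)$, where $c\ne0$ and the continuous matrices $B_\nu$ have limits $B_\nu^\pm$ at $\pm\infty$. Suppose that $\det[\sum_\nu e^{\ri r_\nu k}B^\pm_\nu-\ri ckI]\neq0$ for all $k\in\R$. Then $\mathcal M:W^{1,q}\to L^q$ is Fredholm for all $1\le q\le\infty$. The kernels of $\mathcal M$ and of its formal adjoint
\[
[\mathcal M^*V](\xi)=cV'(\xi)+\sum_\nu B_\nu(\xi-r_\nu)^*V(\xi-r_\nu)
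\]
do not depend on $q$. The range of $\mathcal M$ consists of those $G\in L^q$ that have $\int\langle V,G\rangle=0$ for all $V\in\ker\mathcal M^*$.
\end{thm}

By $\mathrm{(HS)}_{\rm ess}$, this applies to $\cL_\omega-\lambda$ whenever $\Re\lambda\ge0$. In particular, the invertibility of these operators does not depend on $q$.

\begin{lem}
\label{lem:branch}
The hypotheses above imply the following.
\begin{itemize}
\item[(i)] We have $\phi\in W^{2,1}$, and $\ker\cL_0^*$ is spanned by a real $\psi\in W^{2,1}$ with $\int\langle\psi,\phi\rangle=1$.
\item[(ii)] Write $Q_\vartheta y=\sum_n\langle\psi(n+\vartheta),y_n\rangle$. Then $Q_{ct}y(t)$ is constant along every solution of $\dot y=L_0(t)y$ in $\ell^\infty$, and $Q_\vartheta T_\vartheta\phi=1$ for all $\vartheta\in\R$.
\item[(iii)] There are $0<\omega_1<\pi/N$, real numbers $a_k$ and real functions $\Phi_k$ with $\sum_k\omega_1^k(\abs{a_k}+\norm{\Phi_k}_{W^{2,1}})<\infty$, such that
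\[
\lambda_\omega=\sum_{k\ge1}(\ri\omega)^ka_k,\qquad \phi_\omega=\phi+\sum_{k\ge1}(\ri\omega)^k\Phi_k
\]
satisfy $\cL_\omega\phi_\omega=\lambda_\omega\phi_\omega$ and $\int\langle\psi,\phi_\omega\rangle=1$ for $\abs\omega\le\omega_1$.
\end{itemize}
\end{lem}

\begin{proof}
The Fredholm operator $\cL_0$ is a limit of invertible operators, so its index is zero. Hence $\ker\cL_0^*$ is one-dimensional, and $\mathrm{(HS3)}_p$ allows the normalization. Theorem~\ref{thm:mp} gives $\phi,\psi\in W^{1,1}$. Their equations then give a second derivative in $L^1$, since the $A_\nu$ are bounded and Lipschitz.

For (ii), shifting the summation index gives
\[
\frac{d}{dt}Q_{ct}y=\sum_n\langle[\cL_0^*\psi](n+ct),y_n\rangle=0 .
\]
By \eqref{eq:link} we may take $y=T_{ct}\phi$. Thus $Q_\vartheta T_\vartheta\phi$ is constant, and its integral over $0\le\vartheta\le1$ is $\int\langle\psi,\phi\rangle=1$.

For (iii), consider the map $(\lambda,V)\mapsto\big((\cL_\omega-\lambda)V,\int\langle\psi,V\rangle-1\big)$ from $\C\times W^{2,1}$ to $W^{1,1}\times\C$. It is real analytic with real coefficients in the variables $(\ri\omega,\lambda,V)$. At $\omega=0$ and $(\lambda,V)=(0,\phi)$, its derivative $(\lambda,V)\mapsto(\cL_0V-\lambda\phi,\int\langle\psi,V\rangle)$ is an isomorphism by (i) and Theorem~\ref{thm:mp}. The analytic implicit function theorem now gives the branch.
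\end{proof}

The same argument in $W^{1,\infty}$ shows that the branch is locally unique there, so it is the branch considered in \cite{HHV}. Two hypotheses remain.
\begin{itemize}
\item[$\mathrm{(HS1)}_\omega$] We have $[\partial_\omega^2\lambda_\omega]_{\omega=0}\neq0$.
\item[$\mathrm{(HS2)}'_\omega$] The operator $\cL_\omega-\lambda$ is invertible if $\Re\lambda\ge0$ and $0<\abs\omega\le\pi/N$.
\end{itemize}
Differentiating $\cL_\omega\phi_\omega=\lambda_\omega\phi_\omega$ twice and pairing with $\psi$ shows that the first is exactly the Melnikov condition $\mathrm{(HS1)}_\omega$ of \cite{HHV}. We have $\Re\lambda_\omega=-a_2\omega^2+O(\omega^4)$, so the two hypotheses together force $a_2>0$. After decreasing $\omega_1$, we therefore have
\begin{equation}
\label{eq:parab}
\Re\lambda_\omega\le-\kappa\omega^2,\qquad\abs\omega\le\omega_1,
\end{equation}
for some $\kappa>0$.

The hypothesis $\mathrm{(HS2)}_\omega$ of \cite{HHV} asks for invertibility for all $0<\abs\omega\le\pi$, so it implies $\mathrm{(HS2)}'_\omega$. The weakening is necessary. Indeed, put $k=2\pi\sigma_1/N$ and $\omega_*=2\pi\sigma_2/N$. Then $r_\nu k+s_\nu\omega_*\in2\pi\Z$ for all $\nu$, and hence
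\begin{equation}
\label{eq:alias}
\cL_{\omega_*}\big(e^{\ri k\xi}\phi\big)=-\ri ck\,e^{\ri k\xi}\phi .
\end{equation}
If $\sigma_1\sigma_2\neq0$, then $0<\abs{\omega_*}\le\pi$. Thus $\mathrm{(HS2)}_\omega$, read literally, fails in every oblique direction. The reason is that the frequencies $\omega$ and $\omega+2\pi/N$ cannot be told apart on a row of $\Lambda$.

To state the theorem, we write $[D\theta]_l=\theta_{l+1}-\theta_l$ and let $\norm{\cdot}_q$ be the norm of $\ell^q(\Z)$. For planar sequences, $\norm{\cdot}_{p,q}$ is the norm of $\mathcal X_{p,q}=\ell^p(\Z;\ell^q(\Z;\R^d))$, with $\ell^p$ referring to $n$ and $\ell^q$ to $l$. The functional $Q_\vartheta$ and the projection $P_\vartheta=(T_\vartheta\phi)Q_\vartheta$ act on planar sequences for each $l$ separately. Since $\Phi_1=-\ri[\partial_\omega\phi_\omega]_{\omega=0}$, the function $\chi$ of \cite{HHV} is
\[
\chi(\vartheta)=(I-P_\vartheta)T_\vartheta\Phi_1 .
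\]

\begin{thm}
\label{thm:main}
Assume (Hf), (H$\Phi$), $\mathrm{(HS)}_{\rm ess}$, $\mathrm{(HS1)}_p$--$\mathrm{(HS3)}_p$, $\mathrm{(HS1)}_\omega$ and $\mathrm{(HS2)}'_\omega$, and let $1\le p\le\infty$. There are $\delta>0$ and $C>0$ with the following property. If $E_0:=\norm{v^0}_{p,1}\le\delta$, then there are $C^1$ functions $\theta:[0,\infty)\to\ell^\infty(\Z;\R)$ and $w:[0,\infty)\to\ell^\infty(\Z^2;\R^d)$ for which the following hold for all $t\ge0$.
\begin{itemize}
\item[(i)] The function
\[
u_{nl}(t)=\Phi\big(n+ct+\theta_l(t)\big)+\chi_n(ct)[D\theta(t)]_l+w_{nl}(t),\qquad(n,l)\in\Lambda,
\]
solves \eqref{eq:lde} with $u_{nl}(0)=\Phi(n)+v^0_{nl}$.
\item[(ii)] $\sum_{n\in\Z}\langle\psi(n+ct),w_{nl}(t)\rangle=0$ for all $l\in\Z$.
\item[(iii)] $\norm{\theta(t)}_2\le CE_0(1+t)^{-1/4}$ and $\norm{\theta(t)}_\infty\le CE_0(1+t)^{-1/2}$.
\item[(iv)] $\norm{D\theta(t)}_2\le CE_0(1+t)^{-3/4}$ and $\norm{D\theta(t)}_\infty\le CE_0(1+t)^{-1}$.
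\item[(v)] $\norm{w(t)}_{p,2}\le CE_0(1+t)^{-5/4}$ and $\norm{w(t)}_{p,\infty}\le CE_0(1+t)^{-3/2}$.
\end{itemize}
\end{thm}

This contains \cite[Thm.~2.5]{HHV}, where the exponents in (v) are any $\alpha<5/4$ and $5/4$. The exponents $5/4$ and $3/2$ were obtained in \cite[Thm.~2.6]{HHV} for special couplings in the horizontal, vertical and diagonal directions. From here until the end of \S\ref{sec:nl}, the hypotheses of the theorem are in force.

\section{Coordinate System}
\label{sec:cds}

We first record how the profiles are localized. Put $r_*=1+\max_\nu\abs{r_\nu}$ and
\[
\eta(\xi)=\int_{\xi-r_*}^{\xi+r_*}\sum_{m=0}^2\Big(\abs{\partial^m\phi}+\abs{\partial^m\psi}+\sum_{k\ge1}\omega_1^k\abs{\partial^m\Phi_k}\Big)\,dx .
\]
Lemma~\ref{lem:branch} shows that $\sum_n\eta(n+\vartheta)$ is bounded uniformly in $\vartheta$. On an interval, a function is bounded by a multiple of its $W^{1,1}$-norm. For $\abs{x-\xi}\le r_*$ and $\abs\omega\le\omega_1$, we hence have
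\begin{equation}
\label{eq:env}
\begin{aligned}
\abs{V(x)}+\abs{V'(x)}&\le C\eta(\xi),\qquad V\in\{\phi,\psi,\Phi_1,\phi_\omega\},\\
\abs{\phi_\omega(\xi)-\phi(\xi)-(e^{\ri\omega}-1)\Phi_1(\xi)}&\le C\omega^2\eta(\xi).
\end{aligned}
\end{equation}
In particular, $Q_\vartheta:\mathcal X_{p,q}\to\ell^q$ and $P_\vartheta:\mathcal X_{p,q}\to\mathcal X_{p,q}$ are uniformly bounded.

We use the transverse Fourier transform $\widehat v_n(\omega)=\sum_lv_{nl}e^{-\ri l\omega}$, together with the spaces
\[
Y_r=\ell^p\big(\Z;L^r(\Omega;\C^d)\big),\qquad\Omega=[-\pi/N,\pi/N].
\]
If $v$ is supported on $\Lambda$, then $\abs{\widehat v_n}$ has period $2\pi/N$. For such $v$, Plancherel's identity gives
\begin{equation}
\label{eq:norms}
\norm v_{p,\infty}\le\norm v_{p,2}=(N/2\pi)^{1/2}\norm{\widehat v}_{Y_2}\le\norm{\widehat v}_{Y_\infty}\le\norm v_{p,1}.
\end{equation}
Fix $0<\omega_0\le\omega_1$, to be chosen in Proposition~\ref{prp:lin}. We call a sequence \emph{band-limited} if its transform vanishes for $\omega_0<\abs\omega\le\pi$. We have $\one_\Lambda(n,l)=N^{-1}\sum_{k=0}^{N-1}e^{2\pi\ri k(l-l_n)/N}$, and the terms with $k\neq0$ move the band $[-\omega_0,\omega_0]$ out of $\Omega$. Therefore
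\begin{equation}
\label{eq:sample}
\widehat{\one_\Lambda z}=N^{-1}\widehat z\quad\text{on }\Omega,\qquad\text{for band-limited }z .
\end{equation}

\subsection{Equations for $v$ and $\gamma$}

In expressions for planar sequences, $\xi$ stands for $n+ct$ and $\gamma$ for $\gamma_l$. For real band-limited $\gamma\in\ell^2$, we define real planar sequences $E(t)\gamma$ and $R(t)\gamma$ by
\[
\widehat{E(t)\gamma}=\phi_\omega(\xi)\,\widehat\gamma(\omega),\qquad
R(t)\gamma=E(t)\gamma-\phi(\xi)\gamma-\Phi_1(\xi)D\gamma .
\]
By \eqref{eq:env}, the symbol of $R(t)$ is bounded by $C\omega^2\eta(\xi)$. Our Ansatz is
\begin{equation}
\label{eq:ansatz}
u=\Phi(\xi+\gamma)+\Phi_1(\xi+\gamma)D\gamma+h,\qquad h=R(t)\gamma+v .
\end{equation}
To first order this reads $u=\Phi(\xi)+E(t)\gamma+v$. Given the solution $u$ of \eqref{eq:lde} and a phase $\gamma$, the identity \eqref{eq:ansatz} defines $v$ on $\Lambda$. We put $v=0$ off $\Lambda$, and use \eqref{eq:ansatz} to extend $u$ to all of $\Z^2$. The phase is the band-limited solution of the feedback law
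\begin{equation}
\label{eq:phase}
\partial_t\widehat\gamma=\lambda_\omega\widehat\gamma+NQ_{ct}\widehat v\quad\text{for }\abs\omega\le\omega_0,\qquad\gamma(0)=0 .
\end{equation}
In particular, $v(0)=\one_\Lambda v^0$.

By \eqref{eq:env} and dominated convergence, the map
\[
(t,\gamma)\mapsto\Phi(\xi+\gamma)-\Phi(\xi)+\Phi_1(\xi+\gamma)D\gamma+R(t)\gamma\in\mathcal X_{p,2}
\]
is $C^1$ for $\norm\gamma_2<1$, with bounded derivatives. Thus \eqref{eq:lde} and \eqref{eq:phase} form an ordinary differential equation for the pair $\big(\one_\Lambda(u-\Phi(\xi)),\gamma\big)\in\mathcal X_{p,2}\times\ell^2$. Its right-hand side is continuous, and Lipschitz on bounded sets. It follows that $(v,\gamma)$ exists and is $C^1$ for as long as
\begin{equation}
\label{eq:small}
\norm\gamma_2+\norm v_{p,2}\le\tfrac12 .
\end{equation}

\begin{prop}
\label{prp:nl}
As long as \eqref{eq:small} holds, the remainder satisfies
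\begin{equation}
\label{eq:v}
\partial_t\widehat v=\big[L_\omega(t)-\one_{\abs\omega\le\omega_0}(T_{ct}\phi_\omega)Q_{ct}\big]\widehat v+\widehat\cN,\qquad\omega\in\Omega,
\end{equation}
where $\cN$ is supported on $\Lambda$, is continuous in $t$ with values in $\mathcal X_{p,2}$, and obeys
\begin{equation}
\label{eq:N}
\norm\cN_{p,1}\le C\big(\norm\gamma_2+\norm v_{p,2}\big)\big(\norm{D^2\gamma}_2+\norm v_{p,2}\big).
\end{equation}
\end{prop}

\begin{proof}
A superscript $\nu$ denotes evaluation at $(n+r_\nu,l+s_\nu)$. Write $L(t)z=\sum_\nu A_\nu(\xi)z^\nu$ and define
\[
\cN=\one_\Lambda\big(\partial_t-L(t)\big)z,\qquad z=E(t)\gamma+v=\phi(\xi)\gamma+\Phi_1(\xi)D\gamma+h .
\]
By \eqref{eq:link} and \eqref{eq:phase}, the transform of $(\partial_t-L(t))E(t)\gamma$ is $N\one_{\abs\omega\le\omega_0}(T_{ct}\phi_\omega)Q_{ct}\widehat v$. Since $(\partial_t-L(t))v$ is supported on $\Lambda$, the equation \eqref{eq:v} follows from \eqref{eq:sample}.

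Put $\varrho=\norm{D^2\gamma}_2+\norm v_{p,2}$ and $b=\dot\gamma-a_1D\gamma$. The symbol of $R(t)$ is $O(\omega^2\eta)$, and $\lambda_\omega-a_1(e^{\ri\omega}-1)=O(\omega^2)$. Plancherel's identity hence gives
\begin{equation}
\label{eq:hb}
\norm h_{p,2}+\norm b_2\le C\varrho .
\end{equation}

Now fix $(n,l)\in\Lambda$, and write $\zeta=\xi+\gamma_l$ and $\Delta=\sum_{\abs k\le r_*}\abs{[D\gamma]_{l+k}}$. In terms of
\[
y_\nu(x)=\phi(x+r_\nu)(\gamma^\nu-\gamma)+\Phi_1(x+r_\nu)(D\gamma)^\nu ,
\]
the neighbouring values of $u$ and $z$ are
\[
u^\nu=\Phi(\zeta+r_\nu)+y_\nu(\zeta)+h^\nu+O\big(\eta(\xi)\Delta^2\big),\qquad
z^\nu=\phi(\xi+r_\nu)\gamma+y_\nu(\xi)+h^\nu .
\]
We expand $f$ around the wave at $\zeta$. The equation \eqref{eq:lde} becomes
\[
\dot u=c\phi(\zeta)+\sum_\nu A_\nu(\zeta)\big(y_\nu(\zeta)+h^\nu\big)+O\Big(\eta(\xi)\Delta^2+\sum_\nu\abs{h^\nu}^2\Big),
\]
while differentiating \eqref{eq:ansatz} gives
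\[
\dot u=(c+\dot\gamma)\big(\phi(\zeta)+\Phi_1'(\zeta)D\gamma\big)+\Phi_1(\zeta)D\dot\gamma+\dot h .
\]
Introduce the function
\[
F(x)=\sum_\nu A_\nu(x)y_\nu(x)-\phi(x)\dot\gamma-c\Phi_1'(x)D\gamma-\Phi_1(x)D\dot\gamma .
\]
Comparing the two expressions for $\dot u$, and using $\dot\gamma=a_1D\gamma+b$, we find
\[
\dot h=\sum_\nu A_\nu(\zeta)h^\nu+F(\zeta)+\mathcal E,\qquad
\abs{\mathcal E}\le C\eta(\xi)\Delta(\Delta+\abs b)+C\sum_\nu\abs{h^\nu}^2 .
\]
The same computation for $z$ is exact. Using $\cL_0\phi=0$, it gives $\cN=\dot h-\sum_\nu A_\nu(\xi)h^\nu-F(\xi)$. Hence
\begin{equation}
\label{eq:Nformula}
\cN=\sum_\nu\big[A_\nu(\zeta)-A_\nu(\xi)\big]h^\nu+\big[F(\zeta)-F(\xi)\big]+\mathcal E .
\end{equation}

The terms of first order in $\ri\omega$ in the identity $\cL_\omega\phi_\omega=\lambda_\omega\phi_\omega$ are
\[
c\Phi_1'(x)=\sum_\nu A_\nu(x)\big[\Phi_1(x+r_\nu)+s_\nu\phi(x+r_\nu)\big]-a_1\phi(x).
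\]
Substituting this into $F$ removes all first differences, for every $x$:
\begin{align*}
F(x)={}&\sum_\nu A_\nu(x)\Big[\phi(x+r_\nu)\big(\gamma^\nu-\gamma-s_\nu D\gamma\big)+\Phi_1(x+r_\nu)\big((D\gamma)^\nu-D\gamma\big)\Big]\\
&-\phi(x)b-\Phi_1(x)\big(Db+a_1D^2\gamma\big).
\end{align*}
Each scalar factor here is a finite linear combination of shifts of $D^2\gamma$ and $b$, so its $\ell^2$-norm is at most $C\varrho$. The functions of $x$ that multiply these factors have Lipschitz constant at most $C\eta(\xi)$ on $[\xi-1,\xi+1]$. Since $\zeta-\xi=\gamma_l$, applying the Cauchy--Schwarz inequality in $l$ to \eqref{eq:Nformula} and using \eqref{eq:hb} gives
\[
\norm\cN_{p,1}\le C\big(\norm\gamma_2\,\varrho+\norm{D\gamma}_2^2+\norm{D\gamma}_2\,\varrho+\varrho^2\big).
\]
Finally, we have $\norm{D\gamma}_2^2\le\norm\gamma_2\norm{D^2\gamma}_2$ and $\norm{D\gamma}_2+\varrho\le C(\norm\gamma_2+\norm v_{p,2})$. This proves \eqref{eq:N}.
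\end{proof}

\section{Green's Functions}
\label{sec:green}

The linear part of \eqref{eq:v} is bounded and norm-continuous in $t$ on each space $Y_r$. We write $\mathcal G(t,s)$ for its evolution operator. All we need to know about $\mathcal G$ is that it decays exponentially. We begin with a single frequency.

\begin{lem}
\label{lem:floquet}
Let $q\in\{1,\infty\}$. The equation $\dot y=[L_0(t)-P_{ct}]y$ and, for each $\omega\in\Omega\setminus\{0\}$, the equation $\dot y=L_\omega(t)y$ have evolution operators that are bounded on $\ell^q(\Z;\C^d)$ by $Ce^{-\beta(t-s)}$ for $t\ge s$. Here $C$ and $\beta>0$ may depend on $\omega$.
\end{lem}

\begin{proof}
Fix $\omega\in\Omega$ and let $U(t,s)$ be the evolution operator of $\dot y=L_\omega(t)y$. Put $\tau=1/\abs c$ and $[Sy]_n=y_{n+c\tau}$. Then $L_\omega(t+\tau)=SL_\omega(t)S^{-1}$, so that
\begin{equation}
\label{eq:mono}
U(j\tau,k\tau)=S^jM^{j-k}S^{-k},\qquad M=S^{-1}U(\tau,0),
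\end{equation}
for all integers $j$ and $k$. The operator $M$ is invertible, and $U(t,s)$ is uniformly bounded for $\abs{t-s}\le\tau$. We relate $e^{\lambda\tau}-M$ to $\lambda-\cL_\omega$ by using the fact that every real number is uniquely of the form $n+ct$ with $n\in\Z$ and $0\le t<\tau$.
\begin{itemize}
\item[(a)] If $Mx=e^{\lambda\tau}x$, then the formula $T_{ct}V=e^{-\lambda t}U(t,0)x$ for $0\le t\le\tau$ defines a continuous function $V\in W^{1,q}$ with $T_0V=x$. By \eqref{eq:link}, it satisfies $(\lambda-\cL_\omega)V=0$.
\item[(b)] Given $y\in\ell^q$, define $G\in L^q$ by $T_{ct}G=e^{-\lambda t}U(t,0)y$ for $0\le t<\tau$. Suppose that $V\in W^{1,q}$ solves $(\lambda-\cL_\omega)V=G$. By \eqref{eq:link}, the function $x(t)=e^{\lambda t}T_{ct}V$ solves $\dot x=L_\omega(t)x+U(t,0)y$ on $[0,\tau]$. Thus $x(\tau)=U(\tau,0)(x(0)+\tau y)$. Since also $x(\tau)=e^{\lambda\tau}Sx(0)$, we obtain
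\[
(e^{\lambda\tau}-M)x(0)=\tau My .
\]
\end{itemize}
If $\lambda-\cL_\omega$ is invertible, then $e^{\lambda\tau}-M$ is injective by (a) and surjective by (b). By $\mathrm{(HS1)}_p$ and $\mathrm{(HS2)}'_\omega$, the operator $\mu-M$ is therefore invertible for all $\abs\mu\ge1$, except when $\omega=0$ and $\mu=1$. For $\omega\neq0$, the spectral radius of $M$ is thus less than one, and the claim follows from \eqref{eq:mono}.

Now let $\omega=0$. Lemma~\ref{lem:branch}(ii) gives $U(t,s)P_{cs}=P_{ct}U(t,s)=(T_{ct}\phi)Q_{cs}$. Hence $M$ commutes with $P_0$ and fixes $T_0\phi$. Take $\lambda=0$. By (a) and $\mathrm{(HS2)}_p$, the kernel of $I-M$ is spanned by $T_0\phi$. If $Q_0y=0$, the function $G$ in (b) satisfies
\[
\int\langle\psi,G\rangle=\abs c\int_0^\tau Q_{ct}U(t,0)y\,dt=Q_0y=0 ,
\]
so it lies in the range of $\cL_0$. The range of $I-M$ therefore contains $M\ker Q_0=\ker Q_0$, and $I-M$ is bijective on $\ker Q_0$. It follows that the restriction of $M$ to $\ker Q_0$ has spectral radius less than one, so $U(t,s)(I-P_{cs})$ decays exponentially. This completes the proof, because the evolution operator of $\dot y=[L_0(t)-P_{ct}]y$ is
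\[
U(t,s)(I-P_{cs})+e^{-(t-s)}(T_{ct}\phi)Q_{cs}. \qedhere
\]
\end{proof}

\begin{prop}
\label{prp:lin}
If $\omega_0$ is sufficiently small, there are $C>0$ and $\beta>0$ such that
\[
\norm{\mathcal G(t,s)}_{Y_\infty\to Y_\infty}\le Ce^{-\beta(t-s)},\qquad t\ge s .
\]
\end{prop}

\begin{proof}
We use Schur's test: a matrix with bounded absolute row and column sums acts boundedly on $\ell^p(\Z;L^\infty(J;\C^d))$, with a bound that does not depend on the interval $J$. These sums are controlled by the norms on $\ell^\infty$ and $\ell^1$. The bounds of Lemma~\ref{lem:floquet} therefore hold on all these spaces, with the frequency in the equation frozen at one value.

By \eqref{eq:env}, for $\omega\in J=[-\omega_0,\omega_0]$ the $(n,n')$ entry of the difference between $L_\omega(t)-(T_{ct}\phi_\omega)Q_{ct}$ and $L_0(t)-P_{ct}$ is bounded by
\[
C\omega_0\big[\one_{\abs{n-n'}\le r_*}+\eta(n+ct)\eta(n'+ct)\big].
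\]
This difference thus has norm $O(\omega_0)$ on $\ell^p(\Z;L^\infty(J;\C^d))$, uniformly in $t$. By Gronwall's inequality, exponential decay persists under small bounded perturbations. This fixes $\omega_0$ and gives the estimate on $J$.

In the same way, each frequency in the compact set $\omega_0\le\abs\omega\le\pi/N$ has a neighbourhood on which $\dot y=L_\omega(t)y$ satisfies such an estimate. Finitely many of these neighbourhoods cover the set.
\end{proof}

\section{Proof of Main Results}
\label{sec:nl}

We first show that $\gamma$ and $h$ decay, and then pass to the variables $\theta$ and $w$. Put $\mu_2=\frac14$ and $\mu_\infty=\frac12$.

\begin{prop}
\label{prp:decay}
If $E_0$ is sufficiently small, then $(v,\gamma)$ exists for all $t\ge0$. For $q\in\{2,\infty\}$ and $k\in\{0,1,2\}$ we have
\begin{equation}
\label{eq:decay}
\norm{D^k\gamma(t)}_q\le CE_0(1+t)^{-\mu_q-k/2},\qquad\norm{h(t)}_{p,q}\le CE_0(1+t)^{-\mu_q-1}.
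\end{equation}
\end{prop}

\begin{proof}
We use the standard inequality
\begin{equation}
\label{eq:conv}
\int_0^t(1+t-s)^{-a}(1+s)^{-3/2}\,ds\le C(1+t)^{-a},\qquad0\le a\le\tfrac32 .
\end{equation}
It holds because $(1+t)^a\le C[(1+t-s)^a+(1+s)^a]$, so that $(1+t)^a$ times the integrand is at most $C[(1+s)^{-3/2}+(1+t-s)^{-3/2}]$.

Consider the continuous function
\[
m(t)=\sup_{0\le s\le t}\Big[(1+s)^{1/4}\norm{\gamma(s)}_2+(1+s)^{5/4}\big(\norm{D^2\gamma(s)}_2+\norm{v(s)}_{p,2}\big)\Big],
\]
which has $m(0)\le E_0$. Suppose that $m(t)\le\frac12$ and write $\varepsilon=E_0+m(t)^2$. By \eqref{eq:norms} and \eqref{eq:N}, we have $\norm{\widehat\cN(s)}_{Y_\infty}\le Cm(t)^2(1+s)^{-3/2}$ for $s\le t$. The variation of constants formula
\[
\widehat v(s)=\mathcal G(s,0)\widehat v(0)+\int_0^s\mathcal G(s,s')\widehat\cN(s')\,ds'
\]
holds in $Y_2$. Minkowski's inequality, Proposition~\ref{prp:lin} and \eqref{eq:conv} now give
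\begin{equation}
\label{eq:vdecay}
\norm{\widehat v(s)}_{Y_\infty}\le C\varepsilon(1+s)^{-3/2},\qquad s\le t .
\end{equation}
Solving \eqref{eq:phase} and using \eqref{eq:parab}, we obtain
\[
\abs{\widehat\gamma(t,\omega)}\le C\varepsilon\int_0^te^{-\kappa\omega^2(t-s)}(1+s)^{-3/2}\,ds .
\]
The norm of $\omega^ke^{-\kappa\omega^2t}$ in $L^r(-\omega_0,\omega_0)$ is at most $C(1+t)^{-k/2-1/(2r)}$. Hence \eqref{eq:conv} yields
\begin{equation}
\label{eq:gdecay}
\norm{\omega^k\widehat\gamma(t)}_{L^r}\le C\varepsilon(1+t)^{-k/2-1/(2r)},\qquad k\in\{0,1,2\},\quad r\in\{1,2\}.
\end{equation}

The bounds \eqref{eq:vdecay} and \eqref{eq:gdecay} with $r=2$ show that
\[
m(t)\le C_*\big(E_0+m(t)^2\big)
\]
for some $C_*\ge1$. If $E_0\le1/(8C_*^2)$, continuity forces $m(t)\le2C_*E_0\le\frac14$ on the whole interval of existence. The solution is therefore global, and $\varepsilon\le CE_0$. The estimates \eqref{eq:decay} now follow from \eqref{eq:norms}, \eqref{eq:vdecay}, \eqref{eq:gdecay} and the bound on the symbol of $R(t)$. Here we take $r=2$ for $q=2$ and $r=1$ for $q=\infty$.
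\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that \eqref{eq:ansatz} defines $u$ on all of $\Z^2$. For each $l$ and $t$, we determine $\theta_l(t)$ from the scalar equation
\begin{equation}
\label{eq:theta}
Q_{ct}\big[u-\Phi(\xi+\theta)\big]=0 .
\end{equation}
By Lemma~\ref{lem:branch}(ii) and \eqref{eq:env}, the function $x\mapsto Q_{ct}T_{ct+x}\Phi$ has derivative $1+O(\abs x)$, uniformly in $t$. For small $E_0$, the equation \eqref{eq:theta} thus has a unique small solution. This solution is $C^1$ in $t$ with values in $\ell^\infty$, by the implicit function theorem. In view of \eqref{eq:ansatz}, the difference $\gamma_*=\theta-\gamma$ satisfies $\abs{\gamma_*}\le C(\abs{D\gamma}+\abs{Q_{ct}h})$ at each $l$. Hence
\begin{equation}
\label{eq:gstar}
\norm{\gamma_*(t)}_q\le CE_0(1+t)^{-\mu_q-1/2},\qquad q\in\{2,\infty\}.
\end{equation}
Together with \eqref{eq:decay}, this proves (iii) and (iv).

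Define $w=u-\Phi(\xi+\theta)-\chi(ct)D\theta$, which is $C^1$ with values in $\ell^\infty$. Then (i) holds by construction, and (ii) follows from \eqref{eq:theta} and $Q_{ct}\chi(ct)=0$. To estimate $w$, we expand \eqref{eq:ansatz} as
\begin{equation}
\label{eq:last}
u-\Phi(\xi+\theta)=\Phi_1(\xi)D\gamma-\phi(\xi)\gamma_*+h_* ,
\end{equation}
where \eqref{eq:env} gives
\[
\abs{h_*-h}\le C\eta(\xi)\big(\abs\gamma+\abs{\gamma_*}\big)\big(\abs{D\gamma}+\abs{\gamma_*}\big).
\]
By \eqref{eq:decay} and \eqref{eq:gstar}, we have $\norm{h_*}_{p,q}\le CE_0(1+t)^{-\mu_q-1}$. The left-hand side of \eqref{eq:last} is annihilated by $Q_{ct}$. Applying $Q_{ct}$ and $I-P_{ct}$ to \eqref{eq:last} therefore gives
\[
\gamma_*=(Q_{ct}T_{ct}\Phi_1)D\gamma+Q_{ct}h_*,\qquad w=(I-P_{ct})h_*-\chi(ct)D\gamma_* .
\]
Inserting the first identity into the second, we conclude that
\[
\norm w_{p,q}\le C\big(\norm{h_*}_{p,q}+\norm{D^2\gamma}_q\big)\le CE_0(1+t)^{-\mu_q-1},
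\]
which is (v).
\end{proof}

\section{The Nagumo Equation}
\label{sec:nag}

In view of \eqref{eq:alias}, we should check that $\mathrm{(HS2)}'_\omega$ can be satisfied in oblique directions. Let $(c,\Phi)$ be an increasing front of \eqref{eq:nagumo} from $0$ to $1$, with $c\neq0$. We use the fact that $\ker\cL_0$ and $\ker\cL_0^*$ are then spanned by strictly positive functions $\phi$ and $\psi$; see \cite[Thm.~4.1]{MPB}.

\begin{lem}
Such a front satisfies all the hypotheses of Theorem~\ref{thm:main}, except possibly $\mathrm{(HS1)}_\omega$. For $(\sigma_1,\sigma_2)=(1,1)$, it satisfies $\mathrm{(HS1)}_\omega$ as well.
\end{lem}

\begin{proof}
The fact just quoted gives $\mathrm{(HS2)}_p$ and $\mathrm{(HS3)}_p$, while $\mathrm{(HS)}_{\rm ess}$ follows from $g'(0)<0$ and $g'(1)<0$. The operators $\cL_\omega-\lambda$ are Fredholm for $\Re\lambda\ge0$ and invertible for large real $\lambda$. Their index is hence zero, and it remains to exclude eigenvalues.

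Suppose that $\cL_\omega V=\lambda V$ with $0\neq V\in W^{1,1}$ and $\Re\lambda\ge0$. Multiplying by $\overline V/\abs V$ and taking real parts gives $\cL_0\abs V\ge(\Re\lambda)\abs V\ge0$ almost everywhere. Pairing with $\psi>0$ shows that equality holds throughout. Thus $\abs V$ is a positive multiple of $\phi$, and $\alpha=V/\abs V$ satisfies $e^{\ri s_\nu\omega}\alpha(\xi+r_\nu)=\alpha(\xi)$ for all $\nu$. It follows that $e^{\ri s\omega}\alpha(\xi+r)=\alpha(\xi)$ for all $(r,s)\in\Lambda$. Taking $(r,s)=(0,N)$ gives $N\omega\in2\pi\Z$, which proves $\mathrm{(HS2)}'_\omega$. If $\omega=0$, then $\alpha$ has period one and satisfies $-c\alpha'=\lambda\alpha$. Hence $\lambda\in2\pi\ri c\Z$, which proves $\mathrm{(HS1)}_p$.

For $(\sigma_1,\sigma_2)=(1,1)$, the operator $\cL_\omega$ is even in $\omega$, and
\[
[\partial_\omega^2\lambda_\omega]_{\omega=0}=-2\int\psi(\xi)\big[\phi(\xi+1)+\phi(\xi-1)\big]\,d\xi<0. \qedhere
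\]
\end{proof}

For other oblique directions, the analytical and numerical study of $\mathrm{(HS1)}_\omega$ in \cite[\S6]{HHV} concerns only the branch near $\omega=0$. It is not affected by the change from $\mathrm{(HS2)}_\omega$ to $\mathrm{(HS2)}'_\omega$.

\section{Discussion}
\label{sec:dis}

The proof shows that the critical terms $\theta D\theta$ in \cite{HHV} are a feature of the coordinates rather than of the dynamics. Long waves drift along the front at a speed $-a_1$ that does not depend on the position of the front relative to the lattice, and \eqref{eq:ansatz} respects this fact. For the same reason, the remainder in Theorem~\ref{thm:main} decays as fast as a second difference of the phase in every rational direction. We have not revisited the still faster rate in \cite[Thm.~2.7]{HHV}, which concerns a special class of couplings in the lattice directions.

Rationality of the direction is used in two places. It makes the linearization periodic modulo a shift, and it makes the set $\Omega$ of frequencies compact. The argument therefore says nothing about irrational directions.

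\end{document}
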